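\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of the logarithmic Hessian estimate]{A short proof of the logarithmic Hessian estimate for non-uniformly elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global logarithmic Hessian estimate of Kim and Lee for supersolutions of non-uniformly elliptic equations in non-divergence form. We touch the supersolution with paraboloids of a single opening and keep the constant term of the Jacobian exactly equal to one. A change of variables then bounds the measure of the non-contact set, and an integration in the opening gives the estimate. The argument needs no convex envelope, no comparison of successive contact sets, and no approximation of the solution or of the domain.
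\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

Solutions of uniformly elliptic equations in non-divergence form retain some regularity however rough the coefficients are. They are H\"older continuous by the theorem of Krylov--Safonov~\cite{KS80}, and a small power $\varepsilon$ of their Hessian is integrable by the theorem of Lin~\cite{Lin86}. Both results hold for viscosity solutions, and the classical proofs in \cite{CC95} combine the Aleksandrov--Bakelman--Pucci (ABP) estimate with a barrier and a covering argument.

The size of $\varepsilon$ enters the partial regularity theorem of Armstrong--Silvestre--Smart~\cite{ASS12}. Le~\cite{Le20} bounded it from below by a power of the ellipticity ratio. Mooney~\cite{Moo19} improved this power by replacing barriers and coverings with an argument based on convex envelopes. Nascimento--Teixeira~\cite{NT26} recently refined his method and found the optimal exponent in the plane.

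Less is known for equations
\begin{equation*}
    a_{ij}(x)D_{ij}u=f \quad \text{in $B_1\subset\mathbb{R}^n$}, \qquad \lambda(x)I\leq (a_{ij}(x))\leq I,
\end{equation*}
in which only an $L^p$ norm of $\lambda^{-1}$ is under control. Armstrong--Smart~\cite{AS14} obtained oscillation decay for $p\geq n$, and Bowman~\cite{Bow26} obtained a logarithmic weak Harnack inequality for $p>n-1$. In the latter range, Kim--Lee~\cite{KL26} adapted Mooney's method to prove a logarithmic counterpart of Lin's estimate. They also showed that their exponent is optimal when $n=2$.\medskip

The purpose of this paper is to give a simpler proof of the theorem of Kim and Lee, with the same hypotheses and the same conclusion.

\subsection{Main result}
We assume throughout that $n\geq 2$. For a symmetric matrix $X$ with eigenvalues $e_1,\dots,e_n$, the minimal Pucci operator with ellipticity $\lambda:B_1\to(0,1]$ is
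\begin{equation*}
    \mathcal{M}^-_{\lambda,1}(X)(x)\coloneqq\lambda(x)\sum_{e_i\geq 0}e_i+\sum_{e_i<0}e_i.
\end{equation*}
The quantity $\underline{\Theta}_u(x;B_1)$ is the infimum of those $a\geq 0$ for which a paraboloid with Hessian $-aI$ lies below $u$ in $B_1$ and touches it at $x$. Precise definitions are given in Section~\ref{sec-preliminaries}.

\begin{theorem}[Kim--Lee {\cite[Theorem~1.1]{KL26}}]\label{thm-main}
Let $p>n-1$ and $\sigma=\max\{p/(p-n+1),n\}$. Assume that $f,\lambda\in C(B_1)$, that $0<\lambda\leq 1$, and that $\lambda^{-1}\in L^p(B_1)$ and $f^+/\lambda\in L^{\sigma}(B_1)$. Then every $C$-viscosity supersolution $u\in C(B_1)\cap L^\infty(B_1)$ of
\begin{equation}\label{eq-pde}
    \mathcal{M}^-_{\lambda,1}(D^2u)\leq f\quad\text{in $B_1$}
\end{equation}
satisfies
\begin{equation*}
\begin{aligned}
    \int_{B_1}\log^{\frac{p}{n-1}}(1+\underline{\Theta}_u(x;B_1))\,\mathrm{d}x
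    &\leq C\big(1+\|\lambda^{-1}\|_{L^p(B_1)}^p\big)\\
    &\quad+C\log^{\frac{p}{n-1}}\left(1+\|u\|_{L^\infty(B_1)}+\left\|\frac{f^+}{\lambda}\right\|_{L^\sigma(B_1)}\right),
\end{aligned}
\end{equation*}
where $C$ depends only on $n$ and $p$.
\end{theorem}

To explain the idea, suppose that $u$ is smooth, $|u|\leq 1$ and $f=0$, and write $\Theta=\underline{\Theta}_u(\cdot;B_1)$. Slide the paraboloids with Hessian $-aI$ from below until they touch $u$, using all vertices in $B_1$ outside a boundary layer of width $2/\sqrt a$. The contact points lie in $\{\Theta\leq a\}$, and the map from contact points to vertices has Jacobian $\det(I+D^2u/a)$. The usual estimate of this Jacobian starts from $D^2u\geq -aI$. We start instead from $D^2u\geq-\Theta I$, and the equation then gives $\det(I+D^2u/a)\leq 1+C\lambda^{1-n}\Theta/a$. Hence
\begin{equation*}
    |B_1|-\frac{C}{\sqrt a}\leq|\{\Theta\leq a\}|+\frac Ca\int_{\{\Theta\leq a\}}\lambda^{1-n}\Theta\,\mathrm{d}x.
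\end{equation*}
Because the coefficient of $|\{\Theta\leq a\}|$ is exactly one, this is an upper bound for $|\{\Theta>a\}|$. Integrating it in $a$ and applying Young's inequality proves the theorem.

When $u$ is only a viscosity supersolution, we use the map in the opposite direction, from vertices to contact points. This map is the gradient of a convex function regardless of the regularity of $u$, so nothing has to be regularized.

\subsection{Comparison with earlier proofs}
The proof in \cite{KL26} follows \cite{Moo19} and estimates the set of \emph{new} contact points gained between the openings $a$ and $2a$. For this it uses convex envelopes, a lemma separating new contact points from old ones, and a lemma comparing the measure of a set with that of its vertices; see \cite[Lemmas~2.3--2.5]{KL26}. It continues with a dichotomy near the boundary and a weighted dyadic summation. It also passes to the limit in a sequence of inf-convolutions with perturbed coefficients, and again in an exhaustion of $B_1$. None of these steps occurs below. We quote only Alexandrov's theorem and the change of variables formula, and \cite{KL26} relies on both as well, the latter in the form of the area formula.

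Several of our ingredients are borrowed. The ABP method with sliding paraboloids is that of Cabr\'e~\cite{Cab97} and Savin~\cite{Sav07}. The boundary layer of width $a^{-1/2}$ and the separate treatment of the smallest eigenvalue, which produces the power $n-1$, are as in \cite{Moo19,KL26}. The final absorption by Young's inequality is the continuous form of a step in \cite{KL26}. Lemma~\ref{lem-contact}(ii) is a version of the transfer of jets under inf-convolution; see \cite[Lemma~A.5]{CIL92}.

The closest work in method is \cite{NT26}, which treats the uniformly elliptic homogeneous case. That paper already uses $D^2u\geq-\Theta I$ in the Jacobian and integrates over a continuum of openings by Tonelli's theorem. It does so within Mooney's two-opening construction, together with a localization and an approximation by inf-convolutions. We also mention Hung--Wu~\cite{HW26}, who extract moments of adjoint solutions from a one-parameter family of determinant inequalities after cancelling the leading terms. What we add is the single-opening estimate of Lemma~\ref{lem-measure}, which makes the two-opening construction unnecessary, and its direct proof for viscosity supersolutions.

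\subsection{Organization of the paper}
Section~\ref{sec-preliminaries} contains the definitions, the two classical theorems that we use, and the measure estimate. Theorem~\ref{thm-main} is deduced from it in Section~\ref{sec-main}.

\section{Preliminaries}\label{sec-preliminaries}

In this section we fix the terminology, study the map from vertices to contact points, and prove the measure estimate.

\begin{definition}[$C$-viscosity supersolution]\label{def-viscosity}
We call $u\in C(B_1)$ a \emph{$C$-viscosity supersolution} of \eqref{eq-pde} if $\mathcal{M}^-_{\lambda,1}(D^2\varphi(x))(x)\leq f(x)$ whenever $\varphi\in C^2(B_1)$ and $x\in B_1$ is a local minimum point of $u-\varphi$.
\end{definition}

\begin{definition}[Contact sets]
Let $u\in C(B_1)\cap L^\infty(B_1)$. For $a\geq 0$, the \emph{contact set} $A_a$ consists of the points $x\in B_1$ for which some $\xi\in\mathbb{R}^n$ satisfies
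\begin{equation*}
    u(z)\geq u(x)+\xi\cdot(z-x)-\frac a2|z-x|^2\quad\text{for all $z\in B_1$}.
\end{equation*}
We set $\Theta(x)=\underline{\Theta}_u(x;B_1)\coloneqq\inf\{a\geq 0:x\in A_a\}$, with $\inf\varnothing=+\infty$.
\end{definition}

The sets $A_a$ increase with $a$. Each is relatively closed in $B_1$, because the boundedness of $u$ keeps $\xi$ bounded locally in $x$. Thus $\Theta$ is a Borel function. Its level sets are always understood as subsets of $B_1$.

We use the following two classical results.

\begin{theorem}[Alexandrov; see {\cite[Theorem~14.25]{Vil09}}]\label{thm-alexandrov}
Let $\phi:\mathbb{R}^n\to\mathbb{R}$ be convex. For almost every $y$, the function $\phi$ is differentiable at $y$ and there is a symmetric matrix $D^2\phi(y)\geq 0$ such that, as $k\to0$,
\begin{align*}
    \phi(y+k)&=\phi(y)+\nabla\phi(y)\cdot k+\tfrac12D^2\phi(y)k\cdot k+o(|k|^2),\\
    \nabla\phi(y+k)&=\nabla\phi(y)+D^2\phi(y)k+o(|k|),
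\end{align*}
the second expansion holding wherever $\nabla\phi(y+k)$ exists.
\end{theorem}

We call such a point $y$ an \emph{Alexandrov point} of $\phi$.

\begin{theorem}[Change of variables; see {\cite[Theorem~263D]{Fre01}}]\label{thm-change}
Let $S\subset\mathbb{R}^n$ be measurable, and let $\Phi:S\to\mathbb{R}^n$ be injective and differentiable relative to $S$ at every point of $S$. Then $\Phi(S)$ is measurable, and every Borel function $J:\Phi(S)\to[0,\infty)$ satisfies
\begin{equation*}
    \int_SJ(\Phi(y))\,|\det D\Phi(y)|\,\mathrm{d}y=\int_{\Phi(S)}J(x)\,\mathrm{d}x.
\end{equation*}
\end{theorem}

For the rest of this section, let $f,\lambda\in C(B_1)$ with $0<\lambda\leq1$, and let $u$ be a $C$-viscosity supersolution of \eqref{eq-pde} with $|u|\leq 1$. Fix $a\geq 1$ and set
\begin{equation*}
    w(z)\coloneqq\frac{u(z)}{a}+\frac{|z|^2}{2},\qquad
    \phi(y)\coloneqq\sup_{z\in B_1}\{z\cdot y-w(z)\},\qquad
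    V\coloneqq\Big\{y:|y|<1-\frac{2}{\sqrt a}\Big\}.
\end{equation*}
The Legendre transform $\phi$ is finite and convex on $\mathbb{R}^n$, and any $z$ that attains the supremum belongs to the subdifferential $\partial\phi(y)$. The next lemma shows that $\nabla\phi$ sends vertices to contact points. It also provides a matrix $X$ that takes the place of $D^2u$.

\begin{lemma}\label{lem-contact}
Let $y\in V$ be an Alexandrov point of $\phi$, and put $x=\nabla\phi(y)$ and $M=D^2\phi(y)$. Then:
\begin{enumerate}[(i)]
    \item $x\in B_1$ and $\Theta(x)\leq a$;
    \item $M>0$, and $X\coloneqq a(M^{-1}-I)$ satisfies $\mathcal{M}^-_{\lambda,1}(X)(x)\leq f(x)$;
    \item if $y'\in\mathbb{R}^n$ and $x\in\partial\phi(y')$, then $y'=y$;
    \item $X\geq-\Theta(x)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Maximizing $z\cdot y-w(z)$ is the same as minimizing $u(z)+\frac a2|z-y|^2$. The latter function is at most $1$ at $z=y$ and exceeds $1$ outside the closed ball $\overline B_{2/\sqrt a}(y)\subset B_1$, so it attains its minimum. The minimum point lies in $\partial\phi(y)=\{x\}$. Hence $x\in A_a$ and
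\begin{equation}\label{eq-duality}
    w(x)+\phi(y)=x\cdot y.
\end{equation}

(ii) Let $0<\delta<1$ and $M_\delta=M+\delta I$. For small $k$ we have $\phi(y+k)\leq\phi(y)+x\cdot k+\frac12M_\delta k\cdot k$. Taking $k=M_\delta^{-1}h$ with $h$ small and using \eqref{eq-duality}, we get
\begin{equation*}
    w(x+h)\geq(x+h)\cdot(y+k)-\phi(y+k)\geq w(x)+y\cdot h+\tfrac12M_\delta^{-1}h\cdot h.
\end{equation*}
Thus a quadratic polynomial with Hessian $X_\delta\coloneqq a(M_\delta^{-1}-I)\geq-aI$ touches $u$ locally from below at $x$, and so $\mathcal{M}^-_{\lambda,1}(X_\delta)(x)\leq f(x)$. If $M$ were singular, this would give $\lambda(x)a(\delta^{-1}-1)-na\leq f(x)$, which fails for small $\delta$. Hence $M>0$, and we let $\delta\to0$.

(iii) Both $y$ and $y'$ minimize the convex function $\eta\mapsto\phi(\eta)-x\cdot\eta$. Since $M>0$, the point $y$ is a strict local minimum point, and hence the only minimum point.

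(iv) Since $X\geq-aI$, we may assume that $\Theta(x)<a$. Let $\Theta(x)<b<a$ and $\mu=1-b/a>0$. As $x\in A_b$, there is $y'\in\mathbb{R}^n$ such that
\begin{equation*}
    w(x+h)\geq w(x)+y'\cdot h+\frac\mu2|h|^2\quad\text{whenever $x+h\in B_1$}.
\end{equation*}
In particular $x$ attains the supremum defining $\phi(y')$, so $y'=y$ by (iii). Inserting this lower bound for $w$ into the definition of $\phi$ and using \eqref{eq-duality}, we find
\begin{equation*}
    \phi(y+k)\leq\phi(y)+x\cdot k+\sup_{h\in\mathbb{R}^n}\Big\{h\cdot k-\frac\mu2|h|^2\Big\}=\phi(y)+x\cdot k+\frac{|k|^2}{2\mu}.
\end{equation*}
Therefore $M\leq\mu^{-1}I$, that is, $X\geq-bI$. Now let $b\downarrow\Theta(x)$.
\end{proof}

\begin{lemma}[Measure estimate]\label{lem-measure}
Let $g\coloneqq f^+/\lambda$. There is a constant $C=C(n)$ such that, for every $a\geq1$,
\begin{equation*}
    |\{\Theta>a\}|\leq\frac{2n|B_1|}{\sqrt a}+\frac Ca\int_{\{\Theta\leq a\}}\Big[\lambda^{1-n}\Theta+g\,(g+\lambda^{-1})^{n-1}\Big]\,\mathrm{d}x.
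\end{equation*}
\end{lemma}

\begin{proof}
Let $y$, $x$, $M$ and $X$ be as in Lemma~\ref{lem-contact}, and evaluate $\lambda$, $g$ and $\Theta$ at $x$. By (ii) and (iv), each positive eigenvalue $e$ of $X$ satisfies $\lambda e-n\Theta\leq\lambda g$, so all eigenvalues are at most $g+n\Theta/\lambda$. The smallest eigenvalue is at most $g$, since if it is positive then the Pucci operator in (ii) has no negative terms. Put $s=g/a$ and $t=n\Theta/(a\lambda)$. As $M^{-1}=I+X/a$ is positive definite, these bounds and the mean value theorem give
\begin{equation*}
\begin{aligned}
    \frac1{\det M}\leq(1+s)(1+s+t)^{n-1}
    &\leq(1+t)^{n-1}+ns(1+s+t)^{n-1}\\
    &\leq1+(n-1)t(1+t)^{n-2}+ns(1+s+t)^{n-1}.
\end{aligned}
\end{equation*}
We have $1+t\leq(n+1)/\lambda$ by (i), and $s\leq g$ because $a\geq1$. Hence
\begin{equation}\label{eq-jacobian}
    \frac1{\det M}\leq J(x),\qquad\text{where }J\coloneqq1+\frac{C(n)}a\Big[\lambda^{1-n}\Theta+g\,(g+\lambda^{-1})^{n-1}\Big].
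\end{equation}

Let $S$ be the set of Alexandrov points of $\phi$ in $V$. By Theorem~\ref{thm-alexandrov}, $|S|=|V|$ and $\nabla\phi$ is differentiable relative to $S$ with derivative $D^2\phi$. By (iii) and (i), $\nabla\phi$ maps $S$ injectively into $\{\Theta\leq a\}$. Therefore \eqref{eq-jacobian} and Theorem~\ref{thm-change} yield
\begin{equation*}
    |V|\leq\int_SJ(\nabla\phi)\det D^2\phi\,\mathrm{d}y\leq\int_{\{\Theta\leq a\}}J\,\mathrm{d}x
    =|B_1|-|\{\Theta>a\}|+\int_{\{\Theta\leq a\}}(J-1)\,\mathrm{d}x.
\end{equation*}
The lemma follows from $|B_1|-|V|\leq2n|B_1|/\sqrt a$, which also holds when $V$ is empty.
\end{proof}

\section{The logarithmic Hessian estimate}\label{sec-main}

In this section we integrate the measure estimate with respect to the opening.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The constants $C$ in this proof depend only on $n$ and $p$. Set
\begin{equation*}
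    \tau\coloneqq\frac p{n-1}>1,\qquad g\coloneqq\frac{f^+}\lambda,\qquad Q\coloneqq1+\|\lambda^{-1}\|_{L^p(B_1)}^p.
\end{equation*}

(\emph{Step 1}. Normalization.) Let $K=1+\|u\|_{L^\infty(B_1)}+\|g\|_{L^\sigma(B_1)}$. Dividing $u$ and $f$ by $K$ preserves \eqref{eq-pde} and divides $\Theta$ by $K$, while $\log(1+\Theta)\leq\log K+\log(1+\Theta/K)$. It therefore suffices to prove that
\begin{equation}\label{eq-goal}
    \int_{B_1}\log^\tau(1+\Theta)\,\mathrm{d}x\leq CQ\qquad\text{when $|u|\leq1$ and $\|g\|_{L^\sigma(B_1)}\leq1$}.
\end{equation}
The exponent conjugate to $\tau$ is $\tau'=p/(p-n+1)$, so $\sigma=\max\{\tau',n\}$. By Young's inequality,
\begin{equation*}
    \int_{B_1}g\,(g+\lambda^{-1})^{n-1}\,\mathrm{d}x\leq C\int_{B_1}\big(g^n+g^{\tau'}+\lambda^{-p}\big)\,\mathrm{d}x\leq CQ.
\end{equation*}
Lemma~\ref{lem-measure} thus gives
\begin{equation}\label{eq-distribution}
    |\{\Theta>a\}|\leq\frac{CQ}{\sqrt a}+\frac Ca\int_{\{\Theta\leq a\}}\lambda^{1-n}\Theta\,\mathrm{d}x\qquad\text{for all $a\geq1$}.
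\end{equation}

(\emph{Step 2}. Integration.) For $N>1$, let $T\coloneqq\min\{\max\{\Theta,1\},N\}$ and $L\coloneqq\log T$. If $1\leq a<N$, then $\{T>a\}=\{\Theta>a\}$, and $\Theta\leq T\leq a$ outside this set. Hence \eqref{eq-distribution} and Tonelli's theorem give
\begin{equation*}
\begin{aligned}
    \int_{B_1}L^\tau\,\mathrm{d}x&=\tau\int_1^N\frac{\log^{\tau-1}a}{a}\,|\{\Theta>a\}|\,\mathrm{d}a\\
    &\leq CQ\int_1^\infty\frac{\log^{\tau-1}a}{a^{3/2}}\,\mathrm{d}a
    +C\int_{B_1}\lambda^{1-n}\left(T\int_T^\infty\frac{\log^{\tau-1}a}{a^2}\,\mathrm{d}a\right)\mathrm{d}x.
\end{aligned}
\end{equation*}
The substitution $a=Te^r$ turns the expression in parentheses into $\int_0^\infty(L+r)^{\tau-1}e^{-r}\,\mathrm{d}r$, which is at most $C(1+L^{\tau-1})$. We now use $\lambda^{1-n}\leq\lambda^{-p}$, and then Young's inequality with $(\lambda^{1-n})^\tau=\lambda^{-p}$, to obtain
\begin{equation*}
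    \int_{B_1}L^\tau\,\mathrm{d}x\leq CQ+C\int_{B_1}\lambda^{1-n}L^{\tau-1}\,\mathrm{d}x\leq CQ+\frac12\int_{B_1}L^\tau\,\mathrm{d}x.
\end{equation*}
Since $L$ is bounded, the last term can be absorbed. Letting $N\to\infty$, we conclude by monotone convergence that $\int_{B_1}\log^\tau(\max\{\Theta,1\})\,\mathrm{d}x\leq CQ$. As $1+\Theta\leq2\max\{\Theta,1\}$, this proves \eqref{eq-goal}.
\end{proof}

\begin{remark}[Continuity of the data]
The equation was used at one point at a time, and the continuity of $\lambda$ and $f$ served only to make them measurable. Theorem~\ref{thm-main} therefore holds for Borel functions $\lambda:B_1\to(0,1]$ and $f:B_1\to\mathbb{R}$ with the same integrability, provided that the inequality in Definition~\ref{def-viscosity} is required at every point.
\end{remark}

\begin{remark}[The uniformly elliptic case]
Suppose that $\lambda$ is constant, $f=0$ and $|u|\leq1$, and let $0<\varepsilon\leq1/4$. Integrating Lemma~\ref{lem-measure} against $\varepsilon a^{\varepsilon-1}\,\mathrm{d}a$ as in Step~2 gives
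\begin{equation*}
    \int_{B_1}T^\varepsilon\,\mathrm{d}x\leq C(n)+C(n)\,\varepsilon\lambda^{1-n}\int_{B_1}T^\varepsilon\,\mathrm{d}x.
\end{equation*}
Thus $\int_{B_1}\Theta^\varepsilon\,\mathrm{d}x\leq C(n)$ for $\varepsilon=c(n)\lambda^{n-1}$ with $c(n)>0$ small. Up to dimensional constants, this is Mooney's global $W^{2,\varepsilon}$ estimate \cite[Theorem~2.4]{Moo19}.
\end{remark}

\end{document}
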